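\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\ad}{ad}
\begin{document}

\title{\textbf{A Note on Lax Representations of Coupled KdV Equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the system of coupled KdV equations whose integrability was left open by Hirota, Hu, and Tang, and which Sakovich found to fail the Painlev\'{e} test, has no Lax representation. Each of its zero-curvature representations, of any order and any matrix size, is gauge equivalent to a representation of one scalar KdV equation. We also decide the existence of a Lax representation for every value of the parameter of the system, and for a three-parameter class of triangular KdV systems.
\end{abstract}

\section{Introduction}

Hirota, Hu, and Tang \cite{HHT} considered the coupled KdV equations
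\begin{equation}
u^i_t+6a\Bigl(\sum_{k=1}^N u^k\Bigr)u^i_x+6(1-a)\Bigl(\sum_{k=1}^N u^k_x\Bigr)u^i+u^i_{xxx}=0,\qquad i=1,\dots,N,
\label{hht}
\end{equation}
where $N\ge2$. They identified the cases $a=1$ and $a=1/2$ as integrable and left the case $a=3/2$ open. Sakovich \cite{S04} showed that this case fails the Painlev\'{e} test, and offered the failure as the reason why no Lax representation had been found. The test does not exclude such a representation, however. In this note we prove that none exists.

As in \cite{S04}, we pass to the variables $v=\sum_k u^k$ and $w^i=u^i$, $i<N$. Then \eqref{hht} becomes the case $c=1$, $A=6a$, $B=6(1-a)$ of the system
\begin{equation}
v_t+6vv_x+v_{xxx}=0,\qquad w^i_t+cw^i_{xxx}+Avw^i_x+Bv_xw^i=0 .
\label{tri}
\end{equation}
All constants are complex, and $c\ne0$.

We write $v_k$ and $w^i_k$ for the $x$-derivatives of order $k$. Let $R$ be the algebra of germs, at any fixed point of the jet space, of analytic functions of $x$, $t$ and finitely many of these derivatives. A \emph{zero-curvature representation} (ZCR) is a pair of matrices $X,T\in\mathfrak g=\mathfrak{gl}_n(R)$ such that
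\begin{equation}
D_tX-D_xT+[X,T]=0
\label{zcr}
\end{equation}
by virtue of the system. This is the compatibility condition of $\Psi_x=X\Psi$, $\Psi_t=T\Psi$. Neither $n$ nor the order of the derivatives is restricted. A gauge transformation replaces $X$ by $G^{-1}XG-G^{-1}D_xG$ and $T$ by $G^{-1}TG-G^{-1}D_tG$, with an invertible $G\in\mathfrak g$.

Conservation laws are ZCRs with $n=1$, and they must be distinguished from Lax representations. Put $\nabla=D_x-\ad X$ and $F'=\nabla F$. The \emph{characteristic matrix} of $w^i$ is \cite{Mar,S95}
\[
Q_i=\sum_k(-\nabla)^k\,\frac{\partial X}{\partial w^i_k}.
\]
Let $Z_0=0$, let $Z_{j+1}$ be the $R$-span of all $F\in\mathfrak g$ with $F'\in Z_j$, and let $Z=\bigcup_jZ_j$. For a fundamental matrix $\Psi$ we have $D_x(\Psi^{-1}F\Psi)=\Psi^{-1}F'\Psi$. Thus $Z$ is the part of $\mathfrak g$ that is produced by quadratures alone; in particular, $Z=\mathfrak g$ for $n=1$. We call a ZCR \emph{essential} if $Q_i\notin Z$ for some $i$. Gauge transformations act on $\nabla$ and $Q_i$ by conjugation, so this property is gauge invariant.

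\begin{theorem}\label{t1}
Let $N\ge2$ and $a\in\mathbb C$.

\textup{(i)} If $a\notin\{1/2,\,2/3,\,1\}$, and in particular if $a=3/2$, then every ZCR of \eqref{hht} is gauge equivalent to a ZCR that depends only on $x$, $t$, $v$ and derivatives of $v$, that is, to a ZCR of the scalar KdV equation.

\textup{(ii)} The system \eqref{hht} has an essential ZCR if and only if $a=1/2$ or $a=1$.
\end{theorem}

The value $a=2/3$ must be excluded from (i), because $(w^i)^2$ is then a conserved density. Our second result concerns the whole class \eqref{tri}.

\begin{theorem}\label{t2}
Let $N=2$, $c\ne0$, $(A,B)\ne(0,0)$, and write $Q=Q_1$. The system \eqref{tri} has an essential ZCR if and only if $(c,A,B)$ is one of the triples
\[
\begin{gathered}
\textup{(I)}\ \ (c,\,c+2,\,3),\qquad \textup{(II)}\ \ (c,\,4c+2,\,2c+4),\\
\textup{(III)}\ \ (1,3,0),\ \ (1,6,0),\ \ (-2,-6,-6).
\end{gathered}
\]
In the case \textup{(I)} with $c\ne1,4$, every ZCR satisfies $Q''+vQ\in Z$. In the case \textup{(II)} with $c\ne1,-2$, every ZCR satisfies $Q'''+4vQ'+2v_xQ\in Z$.
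\end{theorem}

The last two relations are the equations for a Schr\"{o}dinger eigenfunction and for its square at zero energy, and they contain no spectral parameter. Only seven of the listed systems escape them, and these are precisely the systems of the form \eqref{tri} that were selected by the Painlev\'{e} test in \cite{S99}.

\section{Characteristic matrices}

In this section we consider any system
\[
u_t+\Lambda u_{xxx}+u\circ u_x=0,\qquad \Lambda=\operatorname{diag}(c_1,\dots,c_N),\quad c_\alpha\ne0,
\]
where $\circ$ is a bilinear product on $\mathbb C^N$. Fix a ZCR, and let $P_\alpha$ be the characteristic matrix of $u^\alpha$. The operator $\nabla_t=D_t-\ad T$ commutes with $\nabla$ by \eqref{zcr}.

We introduce new variables $\eta^\alpha_k$, with
\[
D_x\eta_k=\eta_{k+1},\qquad D_t\eta=-\Lambda\eta_3-u\circ\eta_1-\eta\circ u_1 ,
\]
where $\eta=\eta_0$. The variation $\delta=\sum\eta^\alpha_k\,\partial/\partial u^\alpha_k$ then commutes with $D_x$ and $D_t$. For an $R$-module $M$, let $M[\eta]$ be the set of linear forms in the $\eta^\alpha_k$ with coefficients in $M$. If $\nabla$ acts on $M$, then inspection of the highest derivatives of $\eta$ shows that, for $\Theta\in M[\eta]$ and $F_\alpha\in M$,
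\begin{equation}
\nabla\Theta=\sum_\alpha F_\alpha\eta^\alpha\quad\Longrightarrow\quad \Theta=0,\ \ F_\alpha=0 .
\label{uniq}
\end{equation}

We write $P(\eta)=\sum\eta^\alpha P_\alpha$, $P'(\eta)=\sum\eta^\alpha P'_\alpha$, and so on. Integration by parts gives $\delta X=P(\eta)+\nabla\theta$ with some $\theta\in\mathfrak g[\eta]$. We define
\[
\Delta=\delta-\ad\theta,\qquad J=\delta T-\nabla_t\theta .
\]
The operator $\Delta$ obeys the Leibniz rule for commutators and for products with functions, on which it acts as $\delta$. Moreover,
\begin{equation}
\Delta\nabla F=\nabla\Delta F-[P(\eta),F],\qquad \Delta\nabla_tF=\nabla_t\Delta F-[J,F].
\label{comm}
\end{equation}
The variation of \eqref{zcr} is $\nabla_t\delta X=\nabla\delta T$, that is, $\nabla_t\bigl(P(\eta)\bigr)=\nabla J$. Integrating by parts and using \eqref{uniq}, we obtain
\begin{gather}
(\nabla_tP)(\eta)+P'''(\Lambda\eta)+P'(u\circ\eta)+P(u_1\circ\eta-\eta\circ u_1)=0,\label{adj}\\
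J=-P(\Lambda\eta_2)+P'(\Lambda\eta_1)-P''(\Lambda\eta)-P(u\circ\eta).\label{J}
\end{gather}
Let $\mathfrak h\subset\mathfrak g$ be the Lie algebra over $R$ generated by all $\nabla^kP_\alpha$.

\begin{lemma}\label{l1}
The modules $Z_j$ increase with $j$, are invariant under $\nabla$ and $\nabla_t$, and satisfy $\Delta Z_j\subset Z_j[\eta]$ and $[\mathfrak h,Z_{j+1}]\subset Z_j$. If $F'\in Z_j$, then $\Delta F\in Z_j[\eta]$.
\end{lemma}

\begin{proof}
Assume that $Z_j$ is invariant under $\nabla$, $\nabla_t$ and $\Delta$, which is trivial for $j=0$. Then $Z_j\subset Z_{j+1}$. Let $F'\in Z_j$. By \eqref{comm}, $\nabla\Delta F-[P(\eta),F]\in Z_j[\eta]$. Applying \eqref{uniq} to $\mathfrak g/Z_j$, we get $\Delta F\in Z_j[\eta]$ and $[P_\alpha,F]\in Z_j$. Also $(\nabla_tF)'=\nabla_tF'\in Z_j$. Since such $F$ span $Z_{j+1}$, this module is invariant under the three operators, and $[P_\alpha,Z_{j+1}]\subset Z_j$. The last inclusion extends to $\mathfrak h$, because $\ad Y'=\nabla\ad Y-(\ad Y)\nabla$ for any $Y$.
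\end{proof}

From now on, $\equiv$ means equality modulo $Z$ or $Z[\eta]$. By Lemma~\ref{l1}, we may apply $\nabla$, $\nabla_t$, $\Delta$ and $\ad\mathfrak h$ to congruences. By the definition of $Z$,
\begin{equation}
F'\equiv0\quad\Longrightarrow\quad F\equiv0 .
\label{int}
\end{equation}
The next lemma removes the dependence of our problem on the order of the ZCR.

\begin{lemma}\label{l2}
$\Delta P_\alpha\equiv0$ for all $\alpha$.
\end{lemma}

\begin{proof}
Otherwise, there is $m\ge0$ such that, for all $\alpha$,
\[
\Delta P_\alpha\equiv\sum_\beta C_{\alpha\beta}\eta^\beta_m+\text{terms of lower order},
\]
where $C_{\alpha\beta}\not\equiv0$ for some pair $\alpha,\beta$. We apply $\Delta$ to the coefficient of $\eta^\alpha$ in \eqref{adj}. By \eqref{comm} and \eqref{J}, the expression
\[
(\nabla_t+c_\alpha\nabla^3)\Delta P_\alpha+\sum_\beta(c_\beta-c_\alpha)[P_\beta,P_\alpha]\,\eta^\beta_2
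\]
is congruent to a form of order at most $m+1$ in $\eta$. The coefficient of $\eta^\beta_{m+3}$ gives $(c_\alpha-c_\beta)C_{\alpha\beta}\equiv0$, so $c_\alpha=c_\beta$ for our pair. The coefficient of $\eta^\beta_{m+2}$ then gives $3c_\alpha C'_{\alpha\beta}\equiv0$. Hence $C_{\alpha\beta}\equiv0$ by \eqref{int}, a contradiction.
\end{proof}

\section{Commutation relations}

We return to \eqref{tri}. Let $P$ be the characteristic matrix of $v$. We denote the components of $\eta$ by $\xi$ (for $v$) and $\zeta^j$ (for $w^j$), and put
\[
\bar B=A-B,\qquad L_{r,s}=\nabla_t+c\nabla^3+rv\nabla+sv_1 .
\]
The equations \eqref{adj} and \eqref{J} take the form
\begin{gather}
L_{A,\bar B}\,Q_i=0,\label{Qeq}\\
\nabla_tP+P'''+6vP'+\sum_j\bigl(Bw^jQ_j'-\bar Bw^j_1Q_j\bigr)=0,\label{Peq}\\
\begin{aligned}
-J={}&\xi_2P-\xi_1P'+\xi\Bigl(P''+6vP+B\sum_jw^jQ_j\Bigr)\\
&+\sum_j\bigl(c\zeta^j_2Q_j-c\zeta^j_1Q_j'+c\zeta^jQ_j''+Av\zeta^jQ_j\bigr).
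\end{aligned}\notag
\end{gather}

Suppose that $F\in\mathfrak h$, $\Delta F\equiv0$ and $L_{r,s}F\equiv0$. By Lemma~\ref{l2}, $F=Q_i$ is an example. It follows from \eqref{comm} that $\Delta\nabla_tF\equiv-[J,F]$ and
\[
\Delta F'''\equiv-\nabla^2[P(\eta),F]-\nabla[P(\eta),F']-[P(\eta),F''].
\]
The coefficients of $\xi_2$ and $\xi_1$ in $\Delta L_{r,s}F\equiv0$ therefore give
\begin{gather}
(1-c)[P,F]\equiv0,\label{r2}\\
[P',F]+c[P,F']+2c[P,F]'\equiv sF.\label{r1}
\end{gather}
If $[P,F]\equiv0$, then $[P'',F]\equiv[P,F'']-2[P,F']'$, and the coefficient of $\xi$ gives
\begin{equation}
(1-c)[P,F'']-(c+2)[P,F']'+rF'+B\sum_jw^j[Q_j,F]\equiv0.\label{r0}
\end{equation}
In the same way, the coefficient of $\zeta^i$ in the variation of \eqref{Qeq} gives $3c[Q_i,Q_i']'\equiv0$. Hence
\begin{equation}
[Q_i,Q_i']\equiv0,\qquad [Q_i,Q_i'']\equiv0.\label{QQ}
\end{equation}
Finally, put $S_i=[P,Q_i]$ and $z=[P,P']-2P$. The coefficient of $\xi$ in the variation of \eqref{Peq} is $-3[P,P'']+6P'-2B\sum_jw^jS_j$. Thus
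\begin{equation}
3z'\equiv-2B\sum_jw^jS_j .\label{zeq}
\end{equation}

\begin{lemma}\label{l3}
We have $[P,S_i]\equiv0$, $BS_i\equiv0$ and $[P,P']\equiv2P$. If $c\ne1$, then $S_i\equiv0$. If $c=1$, then $3S_i'\equiv\bar BQ_i$ and $B\bar BQ_i\equiv0$.
\end{lemma}

\begin{proof}
For $c\ne1$, everything follows from \eqref{r2}, \eqref{zeq} and \eqref{int}. Let $c=1$. Then \eqref{r1} with $F=Q_i$ reads $3S_i'\equiv\bar BQ_i$. We apply $\Delta$ to this relation. Since $\Delta S_i\equiv0$, we get $[P(\eta),S_i]\equiv0$. So, modulo $Z$, the matrix $S_i$ commutes with $P$ and all $Q_j$, and hence with all $S_j$.

Next, $\Delta P'\equiv\sum_j\zeta^jS_j$, and therefore $\Delta z\equiv\sum_j\zeta^j[P,S_j]\equiv0$. Applying $\Delta$ to \eqref{zeq}, we find
\[
[P,z]\equiv0,\qquad 3[Q_j,z]\equiv2BS_j .
\]
The Jacobi identity now gives $[S_i,z]\equiv\frac23B[P,S_i]\equiv0$, while \eqref{zeq} gives $[S_i,z']\equiv0$. Consequently,
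\[
0\equiv9[S_i',z]\equiv3\bar B[Q_i,z]\equiv2B\bar BS_i .
\]
If $\bar B\ne0$, this means that $BS_i\equiv0$. If $\bar B=0$, then $S_i'\equiv0$, and so $S_i\equiv0$. In both cases $BS_i\equiv0$. Hence $B\bar BQ_i\equiv3BS_i'\equiv0$, and $z\equiv0$ by \eqref{zeq} and \eqref{int}.
\end{proof}

\section{The Hirota--Hu--Tang system}

For the system \eqref{hht} we have
\[
c=1,\qquad 6-A=B=6(1-a),\qquad \bar B=6(2a-1),\qquad B-\bar B=6(2-3a).
\]
Let $a\ne1,1/2$. Then $B\bar B\ne0$, and Lemma~\ref{l3} gives $Q_i\in Z$ for all $i$. This proves the ``only if'' part of Theorem~\ref{t1}(ii); the ``if'' part is proved in Section~\ref{ex}. Now assume also that $a\ne2/3$. We prove Theorem~\ref{t1}(i) in two steps.

\medskip
\emph{Step 1: all $Q_i$ vanish.} Suppose that $Q_i\ne0$. Choose $j\ge1$ with $Q_i\in Z_j\setminus Z_{j-1}$, and let $\rho\ne0$ be the class of $Q_i$ in $M=Z_j/Z_{j-1}$. It satisfies $L_{A,\bar B}\,\rho=0$.

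By Lemma~\ref{l1}, the module $M$ is spanned by classes $F$ with $\nabla F=0$ and $\Delta F=0$, and $\nabla_tF$ is again such a class. On the product $fF$ with $f\in R$, the operators $\nabla$ and $\Delta$ act as $D_x$ and $\delta$ on the factor $f$. We can therefore differentiate $\rho$ as a vector-valued differential function. Its partial derivatives $\partial\rho/\partial u^\alpha_k$, where $u=(v,w)$, are the coefficients of $\Delta\rho$.

Suppose first that $\Delta\rho\ne0$. Let $m\ge0$ be the highest order for which $\varphi_\alpha=\partial\rho/\partial u^\alpha_m$ is nonzero for some $\alpha$. Take a second copy $\tilde\eta$ of the variables $\eta$, and write $\Delta_\gamma$ for the variation in a direction $\gamma$. The second variation $\Omega=\Delta_\eta\Delta_{\tilde\eta}\rho$ satisfies
\begin{equation}
L_{A,\bar B}\,\Omega=\Delta_{\eta\circ\tilde\eta_1+\tilde\eta\circ\eta_1}\rho
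-(A\xi\nabla+\bar B\xi_1)\Delta_{\tilde\eta}\rho
-(A\tilde\xi\nabla+\bar B\tilde\xi_1)\Delta_\eta\rho .
\label{second}
\end{equation}
For each pair $\alpha,\beta$, we represent $\eta^\alpha_k\tilde\eta^\beta_l$ by the monomial $p^kq^l$. The right-hand side of \eqref{second} has total degree at most $m+1$. If $\Omega\ne0$ has the leading homogeneous part $\Omega_d$, then the leading part of the left-hand side is
\[
\bigl((p+q)^3-p^3-q^3\bigr)\Omega_d=3pq(p+q)\Omega_d\ne0 .
\]
Thus the part of degree $m+1$ of the right-hand side is either this expression or zero. In either case it vanishes at $p=0$.

Take $\tilde\eta$ in the direction of $v$. For $\eta$ in the direction of $w^k$ and in the direction of $v$, respectively, that part equals
\begin{gather*}
\bigl((p+q)^m(Ap+Bq)-p^m(Ap+\bar Bq)\bigr)\varphi_{w^k},\\
\bigl(6(p+q)^{m+1}-p^m(Ap+\bar Bq)-q^m(Aq+\bar Bp)\bigr)\varphi_v .
\end{gather*}
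We set $p=0$ and use $6-A=B$. This gives, for every $\alpha$, the condition $B\varphi_\alpha=0$ if $m\ge1$, and $(B-\bar B)\varphi_\alpha=0$ if $m=0$. Both contradict the choice of $m$.

Hence $\Delta\rho=0$. The first variation of $L_{A,\bar B}\,\rho=0$ then reduces to $A\xi\nabla\rho+\bar B\xi_1\rho=0$. Since $\bar B\ne0$, we get $\rho=0$, a contradiction.

\medskip
\emph{Step 2: the variables $w^i$ can be gauged away.} By Step 1, $\delta X=\xi P+\nabla\theta$. Choose a vector polynomial $\omega(x)$ whose derivatives at the base point coincide with the base values of the $w_k$, for all orders $k$ occurring in this identity. For $0\le\tau\le1$, let $X^\tau$ and $\theta^\tau$ be obtained from $X$ and $\theta$ by the substitutions
\[
w\mapsto\omega+\tau(w-\omega),\qquad \xi\mapsto0,\qquad \zeta\mapsto w-\omega,
\]
extended to the derivatives. These matrices are analytic in a common neighborhood of the base point, and
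\[
\partial_\tau X^\tau=D_x\theta^\tau-[X^\tau,\theta^\tau].
\]
Let $G$ be the solution of $\partial_\tau G=\theta^\tau G$ with $G|_{\tau=0}=I$. The displayed equation says that $G^{-1}X^\tau G-G^{-1}D_xG$ does not depend on $\tau$. Thus $G|_{\tau=1}$ transforms $X=X^1$ into the matrix $X^0$, which does not contain $w$.

The transformed matrix $\hat T$ satisfies $D_x\hat T=D_tX^0+[X^0,\hat T]$, where $D_tX^0$ does not contain $w$ either. If $k$ were the highest order with $\partial\hat T/\partial w^i_k\ne0$ for some $i$, then $w^i_{k+1}$ would occur on the left-hand side only. So $\hat T$ does not contain $w$, and Theorem~\ref{t1}(i) is proved.

\section{Triangular systems}

Here we prove Theorem~\ref{t2}, apart from the existence assertion. We have $N=2$ and omit the index $i$. We put $e=\ad P$ and $h=\ad P'$, and regard them as operators on $\mathfrak h$ modulo $Z$. Then $\nabla e-e\nabla=h$, and $he-eh=-2e$ by Lemma~\ref{l3}. It follows by induction that
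\begin{equation}
e^k\nabla=\nabla e^k-k(h+k-1)e^{k-1}.
\label{sl2}
\end{equation}

\begin{lemma}\label{l4}
Let $F\in\mathfrak h$, $F\not\equiv0$, $\Delta F\equiv0$ and $L_{r,s}F\equiv0$. If $c=1$, assume also that $eF\equiv0$ and $B[Q,F]\equiv0$. Then $eF'\equiv\mu F$ with $\mu\in\{0,1,2\}$, and
\begin{equation}
s=(c-1)\mu,\qquad \mu\,(r-3c\mu+2c-2)=0 .
\label{mu}
\end{equation}
If $c=1$, then $r=3\mu$.
\end{lemma}

\begin{proof}
By \eqref{r2} or by assumption, $eF\equiv0$. So \eqref{r1} reads $(c-1)eF'\equiv sF$. If $c\ne1$, this gives $eF'\equiv\mu F$ with $\mu=s/(c-1)$. If $c=1$, it gives $s=0$, and \eqref{r0} and \eqref{int} give $eF'\equiv\mu F$ with $\mu=r/3$. In both cases $hF\equiv-\mu F$, and \eqref{sl2} yields
\[
e^2F''\equiv2\mu(\mu-1)F,\qquad e^3F'''\equiv6\mu(\mu-1)(\mu-2)F .
\]
We apply $e$ to \eqref{r0}. The last term drops out, since $BS\equiv0$, and we get
\[
2(1-c)\mu(\mu-1)-(c+2)\mu^2+r\mu=0 .
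\]
This is the second equation in \eqref{mu}.

It remains to restrict $\mu$. We claim that $e^2\nabla_tP\equiv0$. From $eP'\equiv2P$ we get $e^2P'\equiv0$, $eP''\equiv2P'$ and $e^2P''\equiv4P$. Then \eqref{sl2} gives
\[
e^2P'''\equiv4P'-4(h+1)P'=0 .
\]
Further, $e^2Q=[P,S]\equiv0$, and $Be^2Q'\equiv0$ by \eqref{sl2} and $BS\equiv0$. The claim now follows from \eqref{Peq}.

Since $eF\equiv0$, we have $e\nabla_tF\equiv-[\nabla_tP,F]$, and hence
\[
e^3\nabla_tF\equiv-[e^2\nabla_tP,F]\equiv0 .
\]
Applying $e^3$ to $L_{r,s}F\equiv0$, we are left with $c\,e^3F'''\equiv0$. Thus $\mu(\mu-1)(\mu-2)=0$.
\end{proof}

Let the ZCR be essential, so that $Q\not\equiv0$. There are two cases.

\medskip
\emph{The case $S\equiv0$.} Lemma~\ref{l4} applies to $F=Q$, with $r=A$ and $s=A-B$. The values $\mu=1$ and $\mu=2$ give the triples (I) and (II), respectively. If $\mu=0$, then $A=B\ne0$, and $c\ne1$ because otherwise $A=3\mu=0$. In this situation we apply the lemma again, to $F=Q'$. This is allowed, since $Q'\not\equiv0$ by \eqref{int}, $\Delta Q'\equiv-\xi S\equiv0$, and $L_{A,A}Q'=\nabla L_{A,0}Q=0$. The new value $\tilde\mu=A/(c-1)$ is nonzero, so \eqref{mu} gives $(2c+1)\tilde\mu=2c-2$. This excludes $\tilde\mu=1$, and $\tilde\mu=2$ gives the triple $(-2,-6,-6)$.

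\medskip
\emph{The case $S\not\equiv0$.} By Lemma~\ref{l3}, we have $c=1$, $B=0$, $eS\equiv0$ and $3S'\equiv AQ$. Then
\[
3\nabla L_{A,0}S=3L_{A,A}S'\equiv A\,L_{A,A}Q=0,
\]
so $L_{A,0}S\equiv0$. Lemma~\ref{l4} with $F=S$ gives $A=3\mu$. Since $A\ne0$, we obtain the triples $(1,3,0)$ and $(1,6,0)$.

\medskip
We turn to the last two assertions of Theorem~\ref{t2}. Let $c\ne1$, and assume that $Q\not\equiv0$, as there is nothing to prove otherwise. Put
\[
K_1=\nabla^2+v,\qquad K_2=\nabla^3+4v\nabla+2v_1,\qquad W_s=\nabla_t+2v\nabla+sv_1 .
\]
Multiplying out and using the KdV equation, we find that $K_1W_{-1}=W_3K_1$ and $K_2W_{-2}=W_4K_2$. In addition,
\begin{equation}
\begin{aligned}
L_{c+2,\,c-1}&=W_{-1}+c\nabla K_1,&\qquad L_{c+2,\,3}&=W_3+cK_1\nabla,\\
L_{4c+2,\,2c-2}&=W_{-2}+cK_2,&\qquad L_{4c+2,\,2c+4}&=W_4+cK_2 .
\end{aligned}
\label{fact}
\end{equation}
From $S\equiv0$, \eqref{comm} and \eqref{QQ} we have $\Delta Q'\equiv0$ and $\Delta Q''\equiv-\mu\xi Q$, where $\mu=1$ in the case (I) and $\mu=2$ in the case (II).

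In the case (I), the matrix $F=K_1Q$ therefore satisfies $\Delta F\equiv0$ and $L_{c+2,3}F=0$. If $F\not\equiv0$, Lemma~\ref{l4} applies with $\tilde\mu=3/(c-1)\ne0$. Then \eqref{mu} forces $\tilde\mu=1$, that is, $c=4$.

In the case (II), the relation \eqref{r0} gives $eQ''\equiv2Q'$, whence $\Delta Q'''\equiv-2\xi_1Q-4\xi Q'$. So $F=K_2Q$ satisfies $\Delta F\equiv0$ and $L_{4c+2,2c+4}F=0$. If $F\not\equiv0$, Lemma~\ref{l4} applies with $\tilde\mu=(2c+4)/(c-1)$, and \eqref{mu} forces $\tilde\mu=0$ or $\tilde\mu=2$. The second value is impossible, and the first one means that $c=-2$.

\section{Explicit representations}\label{ex}

It remains to exhibit essential ZCRs. Let $\psi=\psi(\lambda)$ solve the usual Lax pair of the KdV equation,
\[
\psi_{xx}=(\lambda-v)\psi,\qquad \psi_t=v_x\psi-(4\lambda+2v)\psi_x .
\]
Put $\chi=\exp(\sigma x-4\sigma^3t)\,\psi(\sigma^2)$ and, for $\lambda\ne0$,
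\[
f=\psi(\lambda)\psi(-\lambda),\qquad g=\psi_x(\lambda)\psi(-\lambda)-\psi(\lambda)\psi_x(-\lambda).
\]
The following table lists solutions of $\rho_t+c\rho_{xxx}+Av\rho_x+\bar Bv_x\rho=0$:
\[
\begin{array}{c|c||c|c}
(c,A,B)&\rho&(c,A,B)&\rho\\ \hline
(c,c+2,3)&\psi(0)&(1,6,6)&\psi(\lambda)^2\\
(c,4c+2,2c+4)&\psi(0)^2&(1,6,0)&(\psi(\lambda)^2)_x\\
(4,6,3)&\psi(\lambda)&(-2,-6,0)&f\\
(1,3,3)&\chi&(-2,-6,-6)&g\\
(1,3,0)&\chi_x&&
\end{array}
\]
The entries for (I) and (II) follow from \eqref{fact}. The entries for $f$ and $g$ follow from
\[
\begin{aligned}
g_x&=2\lambda f,&\qquad f_{xxx}&=-4vf_x-2v_xf-2\lambda g,\\
g_t&=4\lambda f_{xx}+12\lambda vf,&\qquad f_t&=2v_xf-2vf_x-4\lambda g .
\end{aligned}
\]
The others are checked by substitution. For each entry, the system \eqref{tri} makes the equations
\begin{equation}
y^i_x=w^i\rho,\qquad y^i_t=-c\,(w^i_{xx}\rho-w^i_x\rho_x+w^i\rho_{xx})-Avw^i\rho
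\label{pot}
\end{equation}
compatible.

Let $\Phi$ be the column $(\psi,\psi_x)^{\mathrm T}$, multiplied by the exponential factor in the case of $\chi$. When $\rho$ is quadratic in $\psi$, let $\Phi$ be the tensor product of two such columns, and polarize the squares. Then $\rho=\ell\Phi$ with a constant row $\ell$, and $\Phi_x=U\Phi$ with $U=U_0+vU_1$, where $U_0$ and $U_1$ are constant. The matrix $H=[U_1,U]$ equals $\operatorname{diag}(1,-1)$ or $\operatorname{diag}(2,0,0,-2)$. Together with \eqref{pot}, the linear equations for $\Phi$ define a ZCR with
\[
X=\begin{pmatrix}U&0\\ w\ell&0\end{pmatrix},
\]
where $w$ is the column of the $w^i$.

Let $E_i(b)$ be the matrix whose only nonzero part is the row $b$ in the $i$th line of the lower left block. We have
\[
Q_i=E_i(\ell),\qquad Q_i'=E_i(\ell U),\qquad [P',E_i(b)]=-E_i(bH).
\]
If $Q_i\in Z$, then a power of $\ad P'$ annihilates $Q_i$ and $Q_i'$ by Lemma~\ref{l1}. Since $H$ is diagonal, this means that $\ell H=\ell UH=0$. But $\ell H\ne0$ for all entries of the table except $(\psi^2)_x$ and $g$. For these two we have $\ell UH\ne0$, because $\rho_x=\ell U\Phi$ contains the term $2\psi_x^2$ or $2\lambda f$, respectively.

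So all these ZCRs are essential, and Theorem~\ref{t2} is proved. The triples $(1,6,0)$ and $(1,3,3)$ correspond to $a=1$ and $a=1/2$, which completes the proof of Theorem~\ref{t1}.

\section{Conclusion}

The system \eqref{hht} with $a=3/2$ has no zero-curvature representation beyond those of the KdV equation for $\sum_ku^k$. This answers the question of \cite{HHT} in the negative, with integrability understood as the existence of a Lax representation by finite matrices with local entries. Lax pairs of differential operators in $x$ with invertible leading coefficients are included, since they give a ZCR for each value of the spectral parameter; infinite matrices and nonlocal entries are not. Taking $n=1$, we also see that every local conservation law of the system is equivalent to one of the KdV equation. The same conclusions hold for all $a\ne1/2,\,2/3,\,1$.

The Painlev\'{e} analysis of coupled KdV equations was carried out in \cite{Kar,S99,S04}. After the change of notation, the seven systems singled out by Theorem~\ref{t2} are the systems (ii), (iii), (vi), (vii), (viii) of \cite{S99}, together with (i) and (ix) at $k=0$. Their Lax pairs with a spectral parameter are known from that paper, and the use of products of eigenfunctions in Section~\ref{ex} is classical. The triangular form of our examples is that of the enlarged spectral problems of Ma \cite{Ma}, which can represent non-integrable systems as well \cite{S05}. Indeed, in the family (I) the exponents of $w$ at a pole of $v$ are $3$ and $\pm2/\sqrt c$. So a failure of the Painlev\'{e} test is compatible with an essential ZCR, and Theorem~\ref{t1} does not follow from the result of \cite{S04}. The symmetry classifications \cite{Svi,TW} concern a different property of coupled KdV equations and are not used here.

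Characteristic matrices, and the equation \eqref{adj} that they satisfy, come from the work of Marvan \cite{Mar} and Sakovich \cite{S95}. The use of their closure equations to detect a spectral parameter is due to Sakovich \cite{S95,S02}. The relations of Section~3 are covariant versions of those of the Wahlquist--Estabrook method \cite{WE}, which was applied in \cite{S99} under the assumption that $X$ is linear in the fields. Lemma~\ref{l2} replaces that assumption. The polynomial argument in Step~1 is borrowed from the symbolic method \cite{SW}.

The closest earlier results on ZCRs of unrestricted order are those of Igonin and Manno. For scalar equations of the KdV type they reduced such ZCRs to low order by means of central extensions \cite{IM1}, and Lemma~\ref{l2} is a multicomponent analogue of their theorem. They also classified the ZCRs of the Landau--Lifshitz and nonlinear Schr\"{o}dinger systems up to nilpotent ideals \cite{IM2}. That equivalence is too coarse for the present problem, because the variables $w^i$ lie in an abelian ideal even in the Lax pairs of Section~\ref{ex} for $a=1$ and $a=1/2$. For this reason we factor out only $Z$, and then prove that for $a=3/2$ no dependence on the $w^i$ is left in $Z$ either.

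\end{document}
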